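\documentclass[10pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheoremstyle{plain2}{\topsep}{\topsep}{\itshape}{}{\bfseries}{.}{.5em}%
{\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{plain2}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{coro}[teo]{Corollary}
\newtheorem{lemma}[teo]{Lemma}

\newtheoremstyle{definition2}{\topsep}{\topsep}{}{}{\bfseries}{.}{.5em}%
{\thmnumber{(#2)}\thmname{ #1}\thmnote{ #3}}
\theoremstyle{definition2}
\newtheorem{defi}[teo]{Definition}

\def\R{\mathbb{R}}
\def\eps{\varepsilon}
\def\Pot{\mathcal{V}}
\def\dist{\mathrm{dist}}

\title{Many positive solutions on symmetric domains: the failure of Dancer's uniqueness theorem in higher dimension.\footnote{\emph{AMS Subject Classification.} Primary 35J61, 35A02; secondary 35J20, 35J50.}}
\author{Claude}
\date{Autonomous unpublished manuscript}

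\begin{document}

\maketitle

\begin{abstract}
In 1988 Dancer proved that the Dirichlet problem for $-\Delta u=u^p$ has only one positive solution in a planar domain which is symmetric and convex in each coordinate direction. We show that this is false in every dimension $N\geq5$. For $p$ close to $1$ there are smooth domains of revolution of this kind with as many positive solutions as one wishes, and others with two ground states. As $N\to\infty$, arbitrarily many ground states occur for exponents filling asymptotically the whole subcritical range. With a linear term in the equation, uniqueness fails for every $1<p\leq (N+2)/(N-2)$ if $N\geq5$, and for $2\leq p\leq3$ if $N=4$. All the solutions have the same symmetries and the same maximum point, and they are distinguished by their scale.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\R^N$ be a bounded smooth domain, and consider the problem
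\begin{equation}\label{eq:main}
-\Delta u=\lambda u+u^p,\qquad u>0,\qquad u\in H^1_0(\Omega),
\end{equation}
where $p>1$, $p\leq(N+2)/(N-2)$ if $N\geq3$, and $0\leq\lambda<\lambda_1(\Omega)$. Its solutions are the positive critical points of the energy on the Nehari manifold. Up to a constant factor they are also the positive critical points of
\[
Q(u)=\frac{\int_\Omega|\nabla u|^2-\lambda u^2}{\|u\|_{p+1}^2}.
\]
A solution which minimizes $Q$ is called a \emph{ground state}.

That the number of solutions depends on the shape of $\Omega$ was shown by Dancer \cite{dancer88,dancer90}, who found many of them in domains close to a union of disjoint pieces. A variational treatment is due to Byeon \cite{byeon}. Noris and Verzini \cite{nv} extended it to Schr\"odinger systems by means of natural constraints, which prescribe whether each component is large or small on each piece. The topology of $\Omega$ is another source of multiplicity \cite{benciCerami}. In these results two solutions differ because they live in different parts of the domain.

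This cannot happen if $\Omega$ is a \emph{Steiner domain}, that is, if it is symmetric with respect to each hyperplane $\{x_i=0\}$ and convex in each direction $x_i$. By the moving plane method \cite{gnn,bn91}, every solution is then even in each variable and decreasing in $|x_i|$, so that all the solutions peak at the origin. In the same paper \cite{dancer88}, Dancer proved that in the plane this forces uniqueness: \emph{if $N=2$, $\lambda=0$ and $\Omega$ is a Steiner domain, then \eqref{eq:main} has exactly one solution for every $p>1$}. Another proof was given by Damascelli, Grossi and Pacella \cite{dgp}. For planar convex domains without symmetry, the uniqueness of the ground state is due to Lin \cite{lin}, and that of all the solutions has just been obtained in \cite{clpzz,bcdt}.

To our knowledge, it has remained open whether Dancer's theorem holds for $N\geq3$, and the known results point to a positive answer. In a given Steiner domain, uniqueness holds for $\lambda=0$ if $p$ is close to $1$ \cite{dgp}, or if $p$ is subcritical and close to the critical exponent \cite{grossi}. It also holds for the critical exponent, if $N\geq5$ and $\lambda>0$ is small \cite{cerqueti}.

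The aim of this paper is to show that the answer is negative, even for ground states and for domains of revolution. We write $N=n+1$ and $(x,z)\in\R^n\times\R$, and we call \emph{lens} a bounded domain with $C^\infty$ boundary of the form
\[
\Omega=\{(x,z):\ |x|<R,\ |z|<H(|x|)\},\qquad H>0\text{ nonincreasing}.
\]
A lens is a star-shaped Steiner domain, not necessarily convex. By \cite{gnn,bn91}, every solution of \eqref{eq:main} in a lens is a decreasing function of $|x|$ and $|z|$. Our main result is the following.

\begin{teo}\label{teo:main}
Let $N\geq5$, $\lambda=0$ and $m\geq2$. There exists $p_0=p_0(N,m)>1$ such that, for every $p\in(1,p_0)$,
\begin{itemize}
\item[(i)] there is a lens in which \eqref{eq:main} has at least $m$ solutions;
\item[(ii)] there is a lens in which \eqref{eq:main} has at least two ground states.
\end{itemize}
\end{teo}

The phenomenon is not confined to the lower end of the subcritical range $0<p-1<4/(N-2)$. As the dimension grows, it occupies all of this range but a vanishing fraction.

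\begin{teo}\label{teo:high}
Let $\lambda=0$, $m\geq2$ and $\bar\theta\in(0,1)$. There exists $C=C(m,\bar\theta)$ such that, whenever $N\geq3$ and
\[
\frac{C}{N^2}\leq p-1\leq\frac{4\bar\theta}{N-2},
\]
there is a lens in $\R^N$ in which \eqref{eq:main} has at least $m$ ground states.
\end{teo}

When the linear term is present we can treat every exponent, including the critical one of Brezis and Nirenberg \cite{brezisNirenberg}. We also reach dimension four, and in particular the cubic equation in $\R^4$.

\begin{teo}\label{teo:linear}
Let $\lambda=1$ and $m\geq2$. Assume that either $N\geq5$ and $1<p\leq(N+2)/(N-2)$, or $N=4$ and $2\leq p\leq3$. Then (i) and (ii) of Theorem \ref{teo:main} hold true, with lenses such that $\lambda_1(\Omega)>1$.
\end{teo}

We stress what is not proved here. Our examples are not meant to be convex, and they do not decide the uniqueness conjecture for convex domains in dimension $N\geq3$. For Steiner domains the question remains open if $N=3$, and if $N=4$ with $\lambda=0$ or $p<2$.

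Let us describe the mechanism. Our lenses are thin plates, slightly thicker towards the axis. As in the linear theory of thin domains \cite{fs}, the thickness acts as a radial nondecreasing potential in $\R^n$. When $p\to1$ the power turns into a logarithm, a limit studied in \cite{wangZhang,gms}. We add to the potential a very narrow well at the origin, and tune its depth so that it holds a state with almost the energy of the states already present. The new state has a tail proportional to $|x|^{2-n}$. If this function is not in $L^q$ near the origin, where $L^q$ is the space in which the states are normalized, then the tail is negligible. The old and the new states do not interact, and the nonlinearity raises a barrier between them. The construction can be repeated at smaller and smaller scales.

For $q=2$ the condition on the tail reads $n\geq4$, which is also the classical condition for the absence of point interactions \cite[Theorem X.11]{rs}. Multiple radial solutions living at different scales were found in \cite{ddg}, for an equation with two competing powers. Here there is only one power, and the competition comes from the domain. As in \cite{nv}, the solutions are obtained by minimizing on suitably localized portions of a natural constraint.

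Section \ref{sec:wells} contains the construction of the potentials, with an application to cubic Schr\"odinger systems in a ball of $\R^3$. In Section \ref{sec:lenses} we pass from potentials to domains, and we prove the three theorems.

\textbf{Notations.} $B_r$ is the ball of radius $r$ centered at the origin of $\R^n$, and $B=B_1$. We denote by $X$ the space of radial functions in $H^1_0(B)$, and by $\Pot$ the set of radial, radially nondecreasing functions in $C^\infty(\overline B)$. The norm of $L^r$ is $\|\cdot\|_r$. We set $F(s)=s^2\log s^2$, with $F(0)=0$. The letter $C$ stands for positive constants which may change from line to line.

\section{Radial potentials with many wells}\label{sec:wells}

Throughout this section $n\geq3$ and $q$ are fixed, with
\begin{equation}\label{eq:q}
\max\Big\{2,\frac{n}{n-2}\Big\}\leq q<\frac{2n}{n-2}.
\end{equation}
Thus $X$ embeds compactly in $L^q(B)$, while $|x|^{2-n}\notin L^q(B)$. The value $q=2$ is allowed if and only if $n\geq4$. For $V\in\Pot$ and $f\in X$ we define
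\[
E_V(f)=\begin{cases}
\int_B|\nabla f|^2+Vf^2 &\text{if }q>2,\smallskip\\
\int_B|\nabla f|^2+Vf^2-F(f)&\text{if }q=2.
\end{cases}
\]
We study $E_V$ on the set
\[
\Sigma=\{f\in X:\ f\geq0,\ \|f\|_q=1\},
\]
endowed with the distance of $L^q$. Using the Gagliardo--Nirenberg inequality when $q=2$, we have
\begin{equation}\label{eq:coercive}
E_V(f)\geq\tfrac12\|\nabla f\|_2^2-C\qquad\text{whenever }\|f\|_q\leq2.
\end{equation}
Hence $E_V$ is lower semicontinuous on $\Sigma$, its sublevels are compact, and $c(V):=\min_\Sigma E_V$ is achieved. For $f\in\Sigma$ and $a\geq0$ it holds
\begin{equation}\label{eq:homog}
E_V(af)=a^2E_V(f)\ \text{ if }q>2,\qquad E_V(af)=a^2E_V(f)-F(a)\ \text{ if }q=2.
\end{equation}
Accordingly, two distant states of energy $c$, sharing the norm in equal parts, have energy
\[
\gamma(c):=2^{1-2/q}c\ \text{ if }q>2,\qquad \gamma(c):=c+\log2\ \text{ if }q=2.
\]

\begin{defi}\label{def:wells}
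We say that $V\in\Pot$ \emph{has $m$ wells} if there exists $\ell$, with $c(V)<\ell<\gamma(c(V))$, such that $\{f\in\Sigma:E_V(f)\leq\ell\}$ is the union of $m$ disjoint compact sets $K_1,\dots,K_m$, each of which contains a point where $E_V<\ell$.
\end{defi}

If $q>2$ this implies $c(V)>0$. Clearly $V\equiv0$ has one well. Therefore the following result provides potentials with any number of wells.

\begin{prop}\label{prop:add}
Let $V\in\Pot$ have $m$ wells. There exists $W\in\Pot$, $W\leq0$, such that $V+W$ has $m+1$ wells. Moreover, there are disjoint compact sets $K^-,K^+\subset\Sigma$ such that:
\begin{itemize}
\item for every $t\in[0,1]$, the minimizers of $E_{V+tW}$ on $\Sigma$ belong to $K^-\cup K^+$;
\item they all belong to $K^-$ if $t=0$, and to $K^+$ if $t=1$.
\end{itemize}
\end{prop}

\subsection{Splitting off a core}

Let $V$, $\ell$, $K_1,\dots,K_m$ be as in Definition \ref{def:wells}. We fix $c'$ such that
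\[
c'<c(V)<\ell<\gamma(c');
\]
notice that $c'>0$ if $q>2$. For $\delta\in(0,1/2)$ we take a function $W_\delta\in\Pot$, with $W_\delta\leq0$ and $W_\delta\not\equiv0$, supported in $B_\delta$. The map $\tau\mapsto c(V+\tau W_\delta)$ is continuous, nonincreasing, and tends to $-\infty$ as $\tau\to+\infty$. After multiplying $W_\delta$ by a positive constant we can then assume that
\begin{equation}\label{eq:tuning}
c(V+W_\delta)=c',\qquad c(V+tW_\delta)\geq c'\quad\text{for }t\in[0,1].
\end{equation}
No other information on $W_\delta$ will be needed.

We split each $f\in X$ as $f=f^c+f^o$, where the \emph{core} $f^c$ is
\[
f^c=f\ \text{ in }B_\delta,\qquad f^c=A\,(|x|^{2-n}-1)\ \text{ in }B\setminus B_\delta,
\]
and the constant $A$ makes $f^c$ continuous across $\partial B_\delta$. The outer part $f^o$ vanishes in $B_\delta$, and $f^c$ is harmonic outside $\overline B_\delta$. Thus $f^c$ and $f^o$ are orthogonal in $H^1_0(B)$. We set
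\[
\sigma(f)=\|f^c\|_q^q.
\]
All these objects depend on $\delta$. When a sequence $\delta_k$ is given, it is understood that $f_k$ is split with $\delta=\delta_k$.

\begin{lemma}\label{lem:core}
Let $\delta_k\to0$ and $f_k\in X$. If $\sigma(f_k)$ is bounded, then $f_k^c\to0$ almost everywhere and in $L^r$, for every $1\leq r<q$. If $f_k$ is bounded in $X$, then $\sigma(f_k)\to0$.
\end{lemma}
\begin{proof}
By \eqref{eq:q}, the norm of $|x|^{2-n}-1$ in $L^q(B\setminus B_{\delta_k})$ tends to infinity. If $\sigma(f_k)$ is bounded, we deduce that $A_k\to0$. Then $f_k^c\to0$ uniformly away from the origin, and in $L^r$ by H\"older's inequality. If $f_k$ is bounded in $X$ then so is $f_k^c$, which is therefore precompact in $L^q$.
\end{proof}

The next lemma expresses the absence of interaction between the two parts.

\begin{lemma}\label{lem:split}
Let $e\in\R$, $\delta_k\to0$, $t_k\in[0,1]$, and let $f_k\in\Sigma$ satisfy
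\[
E_{V+t_kW_{\delta_k}}(f_k)\leq e,\qquad \sigma(f_k)\leq1/2.
\]
Then, up to a subsequence, $\sigma(f_k)\to s$ and $f_k^o\to(1-s)^{1/q}g$ in $L^q$, where $g\in\Sigma$ and
\begin{equation}\label{eq:barrier}
e\geq(1-2s)\,E_V(g)+2s\,\gamma(c').
\end{equation}
\end{lemma}
\begin{proof}
Let $V_k=V+t_kW_{\delta_k}$. By orthogonality, and since $W_{\delta_k}f_k^o\equiv0$,
\begin{equation}\label{eq:decomp}
E_{V_k}(f_k)=E_{V_k}(f_k^c)+E_V(f_k^o)+2\int_BVf_k^cf_k^o-R_k,
\end{equation}
where $R_k=0$ if $q>2$, and $R_k=\int_BF(f_k)-F(f_k^c)-F(f_k^o)$ if $q=2$.

We claim that the last two terms in \eqref{eq:decomp} are $o(1)(1+\|\nabla f_k^o\|_2^2)$. For the first one it suffices to use the inequalities of H\"older and Sobolev together with Lemma \ref{lem:core}, because the exponent conjugate to $2n/(n-2)$ is $2n/(n+2)\in(1,2)$. For the second one we observe that, for every $\eps\in(0,1)$,
\[
|F(a+b)-F(a)-F(b)|\leq C_\eps\left(|a|^{1+\eps}|b|+|a|^{1-\eps}|b|+|a||b|^{1+\eps}+|a||b|^{1-\eps}\right).
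\]
Indeed, if $|b|\leq|a|$, then $F(a+b)-F(a)$ is bounded by the first two terms, by the mean value theorem, and $F(b)$ by the last two. We put $a=f_k^c$, $b=f_k^o$, and apply H\"older's inequality with $f_k^o\in L^{2n/(n-2)}$. If $\eps$ is small, $f_k^c$ is measured in spaces $L^r$ with $r$ close to $2n/(n+2)$, and the claim follows again from Lemma \ref{lem:core}.

Since $f_k^c\geq0$, \eqref{eq:homog} and \eqref{eq:tuning} give
\[
E_{V_k}(f_k^c)\geq\begin{cases}
c'\sigma(f_k)^{2/q}&\text{if }q>2,\\
c'\sigma(f_k)-\sigma(f_k)\log\sigma(f_k)&\text{if }q=2.
\end{cases}
\]
In particular this term is bounded below. As $\|f_k^o\|_q\leq2$, we infer from \eqref{eq:coercive} and \eqref{eq:decomp} that $f_k^o$ is bounded in $X$. Along a subsequence $\sigma(f_k)\to s$, and $f_k^o\to g_0$ weakly in $X$, strongly in $L^q$ and almost everywhere. By Lemma \ref{lem:core} also $f_k\to g_0$ almost everywhere. Hence $g_0\geq0$, and the Brezis--Lieb lemma \cite{brezisLieb} yields
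\[
1-\|g_0\|_q^q=\lim\|f_k-g_0\|_q^q=s.
\]
Thus $g_0=(1-s)^{1/q}g$ with $g\in\Sigma$. Passing to the limit in \eqref{eq:decomp} we obtain $e\geq\Phi(s)$, where
\[
\Phi(s)=\begin{cases}
s^{2/q}c'+(1-s)^{2/q}E_V(g)&\text{if }q>2,\\
sc'+(1-s)E_V(g)-s\log s-(1-s)\log(1-s)&\text{if }q=2.
\end{cases}
\]
Recall that $E_V(g)>c'$, and that $c'>0$ if $q>2$. Then $\Phi$ is concave, $\Phi(0)=E_V(g)$ and $\Phi(1/2)\geq\gamma(c')$. This proves \eqref{eq:barrier}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:add}}

Let $d>0$ be smaller than the mutual distances of $K_1,\dots,K_m$. We claim that the following facts hold when $\delta$ is small enough.
\begin{itemize}
\item[(a)] If $t\in[0,1]$, $f\in\Sigma$, $E_{V+tW_\delta}(f)\leq\ell$ and $\sigma(f)\leq1/2$, then $\sigma(f)<1/2$ and $f^o/\|f^o\|_q$ lies within distance $d/3$ of $K_1\cup\dots\cup K_m$.
\item[(b)] Every minimizer of $E_{V+W_\delta}$ satisfies $\sigma(f)>1/2$.
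\item[(c)] If $f\in K_i$, then $\sigma(f)<1/2$ and $f^o/\|f^o\|_q$ lies within distance $d/3$ of $K_i$.
\end{itemize}
For (a) we argue by contradiction and apply Lemma \ref{lem:split} with $e=\ell$. Since $\ell<\gamma(c')$, inequality \eqref{eq:barrier} forces $s<1/2$ and $E_V(g)\leq\ell$, that is, $g\in K_1\cup\dots\cup K_m$. For (b) we use the same lemma with $e=c'$. In this case \eqref{eq:barrier} is impossible, because both $E_V(g)$ and $\gamma(c')$ exceed $c'$. Finally, (c) follows from Lemma \ref{lem:core}, as $K_i$ is bounded in $X$.

We fix such a $\delta$ and we set $W=W_\delta$, $K'=\{f\in\Sigma:E_{V+W}(f)\leq\ell\}$, and
\[
\begin{split}
K_i'&=\big\{f\in K':\ \sigma(f)\leq1/2,\ \dist(f^o/\|f^o\|_q,K_i)\leq d/3\big\},\qquad i=1,\dots,m,\\
K_{m+1}'&=\big\{f\in K':\ \sigma(f)\geq1/2\big\}.
\end{split}
\]
The map $f\mapsto f^c$ is linear and bounded in $X$, hence it is continuous in the $L^q$ topology on bounded subsets of $X$. Therefore these sets are compact. By (a) they are disjoint and their union is $K'$. By (b), $K_{m+1}'$ contains a point of energy $c'<\ell$. If $i\leq m$ and $f\in K_i$ satisfies $E_V(f)<\ell$, then $E_{V+W}(f)<\ell$ as well, and $f\in K_i'$ by (c). Since $c'<\ell<\gamma(c')$, the potential $V+W$ has $m+1$ wells.

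To conclude, let $K$ be the set of the functions which minimize $E_{V+tW}$ on $\Sigma$ for some $t\in[0,1]$. It is compact, and the corresponding minima are smaller than $\ell$. By (a), $\sigma\neq1/2$ on $K$. By (b) and (c), the sets $K^-=K\cap\{\sigma\leq1/2\}$ and $K^+=K\cap\{\sigma\geq1/2\}$ have the required properties. \qed

\medskip

The choice $n=3$, $q=4$ satisfies \eqref{eq:q}. This gives a counterpart of the multiplicity result of \cite{nv}, in which the dumbbell is replaced by a ball and a monotone trapping potential.

\begin{coro}\label{coro:system}
Let $n=3$ and $m,k\geq1$. There exist $V\in\Pot$, with $-\Delta+V$ positive definite on $H^1_0(B)$, and $\bar\beta>0$, such that the system
\[
-\Delta u_i+Vu_i=u_i^3+u_i\sum_{j\neq i}\beta_{ij}u_j^2,\qquad u_i>0,\ u_i\in H^1_0(B),\qquad i=1,\dots,k,
\]
has at least $m^k$ radial solutions whenever $\beta_{ij}=\beta_{ji}$ and $|\beta_{ij}|\leq\bar\beta$.
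\end{coro}
\begin{proof}
Let $q=4$ and let $V$ have $m$ wells. The operator is positive definite because $c(V)>0$ and its first eigenfunction is radial. For $f\in K_{l_1}\times\dots\times K_{l_k}$ we set
\[
e_i=E_V(f_i)\in[c(V),\ell],\qquad M_{ii}=1,\qquad M_{ij}=\beta_{ij}\int_Bf_i^2f_j^2\quad(i\neq j).
\]
If $\bar\beta$ is small, $M$ is close to the identity and $\tau=M^{-1}e$ has positive entries. The energy $J$ of the system satisfies $J(\sqrt{t_1}f_1,\dots,\sqrt{t_k}f_k)=\frac12t\cdot e-\frac14t\cdot Mt$. This function of $t$ has a nondegenerate maximum at $t=\tau$, with value $\Psi(f)=\frac14e\cdot M^{-1}e$.

Now $\Psi$ is increasing in each $e_i$ and $M$ is continuous in $L^4$, so $\Psi$ attains its minimum on $K_{l_1}\times\dots\times K_{l_k}$. Since $\Psi\to\frac14|e|^2$ uniformly as $\bar\beta\to0$, the minimizer has $e_i<\ell$ for every $i$. As $\Psi$ does not change when $f_i$ is replaced by $|f_i|$, we have found a local minimum of $\Psi$ on the product of the spheres $\{f_i\in X:\|f_i\|_4=1\}$. The differential of $J$ at $(\sqrt{\tau_1}f_1,\dots,\sqrt{\tau_k}f_k)$ then vanishes both along the spheres and along the directions $t_i$. This point is a solution, positive by the maximum principle, and different choices of $l_1,\dots,l_k$ give different solutions.
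\end{proof}

\section{Thin lenses}\label{sec:lenses}

\subsection{From potentials to domains}

We deal with Theorems \ref{teo:main} and \ref{teo:linear} at the same time, by means of a large real parameter $\mu$. The two cases are
\begin{itemize}
\item[(I)] $N\geq5$, $\lambda=0$, $p=(\mu+1)/(\mu-1)$, $q=2$;
\item[(II)] $N$ and $p$ are as in Theorem \ref{teo:linear}, $\lambda=\mu$, $q=p+1$.
\end{itemize}
In both cases \eqref{eq:q} holds with $n=N-1$. In case (II), a dilation will bring $\lambda$ back to $1$.

Let $D_\mu$ be a convex lens such that $B_{1-1/\mu}\times(-1,1)\subset D_\mu\subset B\times(-1,1)$. Given $V\in\Pot$ and $\mu>\|V\|_\infty$ we define
\[
h=\frac{\pi}{2}(\mu+V)^{-1/2},\qquad \Omega_{\mu,V}=\{(x,h(x)\zeta):\ (x,\zeta)\in D_\mu\}.
\]
Since $h$ is smooth, radial and nonincreasing, $\Omega_{\mu,V}$ is a lens. We consider functions $u\in H^1_0(\Omega_{\mu,V})$ which are radial in $x$, and we write
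\[
u(x,z)=h(x)^{-1/2}\,w\big(x,z/h(x)\big).
\]
Then $w\in H^1_0(D_\mu)$, and we extend it by zero to $B\times(-1,1)$. With $h_0=\pi/(2\sqrt\mu)$ and $\omega=(1+V/\mu)^{(p-1)/4}$, a direct computation gives
\[
\int u^2=\int w^2,\qquad\int|u|^{p+1}=h_0^{(1-p)/2}\int\omega|w|^{p+1},\qquad\int|\nabla u|^2-\mu u^2=T(w),
\]
where
\[
T(w)=\int\Big|\nabla_xw-\Big(\zeta w_\zeta+\frac w2\Big)\nabla\log h\Big|^2+Vw^2+(\mu+V)\Big(\frac4{\pi^2}w_\zeta^2-w^2\Big).
\]
Let $\phi(\zeta)=\cos(\pi\zeta/2)$, so that $\int_{-1}^1\phi^2=1$. We decompose $w=f\phi+w^\perp$, with $f(x)=\int_{-1}^1w\phi\,d\zeta$. The second Dirichlet eigenvalue of $(-1,1)$ is $\pi^2$, whence
\[
\int_{-1}^1\Big(\frac4{\pi^2}w_\zeta^2-w^2\Big)d\zeta\geq\frac3{\pi^2}\int_{-1}^1(w^\perp_\zeta)^2\,d\zeta.
\]
Moreover $|\nabla\log h|\leq C/\mu$ and $\int w_\zeta^2\leq C\int w^2+\int(w_\zeta^\perp)^2$. By Young's inequality we obtain, for $\mu$ large,
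\begin{equation}\label{eq:T}
T(w)\geq\Big(1-\frac1\mu\Big)\int|\nabla_xw|^2+\int Vw^2+\frac\mu4\int(w^\perp_\zeta)^2-\frac C\mu\int w^2.
\end{equation}
The constants only depend on $\|V\|_{C^1}$. In case (II) we will always have $c(V)>0$. Then \eqref{eq:T} shows that $T$ is positive definite for $\mu$ large, that is, $\mu<\lambda_1(\Omega_{\mu,V})$.

On the set
\[
S_\mu=\{w\in H^1_0(D_\mu):\ w\text{ is radial in }x,\ w\geq0,\ \|w\|_q=\|\phi\|_q\}
\]
we define
\[
G_{\mu,V}(w)=\begin{cases}
\mu\log\Big(1+\dfrac{T(w)}\mu\Big)-\dfrac2{p-1}\log\displaystyle\int\omega w^{p+1}+\int_{-1}^1F(\phi)&\text{in case (I)},\medskip\\
\|\phi\|_q^2\;T(w)\Big(\displaystyle\int\omega w^q\Big)^{-2/q}&\text{in case (II)}.
\end{cases}
\]
In both cases $G_{\mu,V}(w)$ is an increasing function of $Q(u)$: up to a constant, it is $\mu\log Q(u)$ in the first one, and a multiple of $Q(u)$ in the second one.

\begin{lemma}\label{lem:gamma}
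Let $\mu_k\to\infty$, let $V_k,V\in\Pot$ with $V_k\to V$ in $C^1(\overline B)$, and set $G_k=G_{\mu_k,V_k}$.
\begin{itemize}
\item[(i)] If $w_k\in S_{\mu_k}$ and $G_k(w_k)\leq C$, then $w_k$ is bounded in $H^1$. Up to a subsequence, $w_k\to f\phi$ in $L^q$, where $f\in\Sigma$ and $E_V(f)\leq\liminf G_k(w_k)$.
\item[(ii)] For every $f\in\Sigma$ there are $w_k\in S_{\mu_k}$ such that $w_k\to f\phi$ in $L^q$ and $G_k(w_k)\to E_V(f)$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $2^*=2N/(N-2)$. By \eqref{eq:T}, on $S_\mu$ we have $T\geq-C$ and $\|\nabla w\|_2^2\leq C(1+T^+)$.

(i) We first check that $T(w_k)$ is bounded. In case (II) this is clear, since $\omega\to1$ uniformly. In case (I) we have $\omega=1+O((p-1)^2)$ and, by interpolation between $L^2$ and $L^{2^*}$,
\[
\frac2{p-1}\log\int w_k^{p+1}=2\mu_k\log\|w_k\|_{p+1}\leq N\log\|w_k\|_{2^*}\leq C+\frac N2\log\big(1+T^+\big).
\]
On the other hand, $\mu\log(1+T/\mu)\geq N\log(1+T/N)$ if $T\geq0$ and $\mu\geq N$. Hence $T(w_k)\leq C$.

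Let us write $w_k=f_k\phi+w_k^\perp$. Since $\int|\nabla_xw_k|^2=\int|\nabla f_k|^2+\int|\nabla_xw_k^\perp|^2$, we deduce from \eqref{eq:T} that $f_k$ is bounded in $X$. After a dilation in $\zeta$, the Sobolev inequality reads
\[
\|w_k^\perp\|_{2^*}^2\leq C\mu_k^{-1/N}\int|\nabla_xw_k^\perp|^2+\mu_k(\partial_\zeta w_k^\perp)^2,
\]
and the right hand side tends to zero by \eqref{eq:T}. As $q\leq2^*<2n/(n-2)$, a subsequence of $w_k$ converges in $L^q$ to $f\phi$, with $f\in\Sigma$. Using \eqref{eq:T} once more,
\[
\liminf T(w_k)\geq\int_B|\nabla f|^2+Vf^2.
\]
This concludes case (II). In case (I), Taylor's formula gives
\[
\Big|w^{p+1}-w^2-\frac{p-1}2F(w)\Big|\leq C(p-1)^2(1+w^{2^*})
\]
for $p$ close to $1$. Therefore
\[
G_k(w_k)=T(w_k)-\int F(w_k)+\int_{-1}^1F(\phi)+o(1),
\]
and by compactness $\int F(w_k)\to\int F(f\phi)=\int_BF(f)+\int_{-1}^1F(\phi)$.

(ii) If $f$ has compact support in $B$ we take $w_k=f\phi$. Then $T(w_k)\to\int_B|\nabla f|^2+Vf^2$, and we conclude as above. The general case follows by density and a diagonal argument.
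\end{proof}

\subsection{Proof of Theorems \ref{teo:main} and \ref{teo:linear}}

(i) By Proposition \ref{prop:add} there exists $V\in\Pot$ having $m$ wells $K_1,\dots,K_m$, at some level $\ell$. Let $d>0$ be smaller than the mutual distances in $L^q$ of the compact sets $K_i\phi=\{f\phi:f\in K_i\}$, and let
\[
U_i=\{w\in S_\mu:\ \dist(w,K_i\phi)\leq d/3\}.
\]
These sets are disjoint. By Lemma \ref{lem:gamma}, for every $\mu$ large enough we have $\inf_{U_i}G_{\mu,V}<\ell$, and
\begin{equation}\label{eq:inside}
w\in U_i,\quad G_{\mu,V}(w)\leq\ell\qquad\implies\qquad\dist(w,K_i\phi)\leq d/6.
\end{equation}
We fix such a $\mu$, and we claim that the infimum on $U_i$ is achieved. A minimizing sequence $w_j$ is bounded in $H^1_0(D_\mu)$, so the claim is immediate if $p$ is subcritical.

If $p+1=2^*$ we argue as in \cite{brezisNirenberg}. Let $u_j$ correspond to $w_j$, normalized by $\|u_j\|_q=1$. We can assume that $u_j\rightharpoonup u$, $\|u_j-u\|_q\to\rho$ and $Q(u_j)\to Q_i$. Notice that $Q_i\leq Ch_0^{2/N}$, which is as small as we wish. Denoting by $S$ the Sobolev constant, the Brezis--Lieb lemma gives
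\[
\|u\|_q^q=1-\rho^q,\qquad0\leq\int|\nabla u|^2-\mu u^2\leq Q_i-S\rho^2.
\]
Thus $\rho^2\leq Q_i/S$ is small and, by \eqref{eq:inside}, the element of $S_\mu$ which corresponds to a multiple of $u$ belongs to $U_i$. It follows that
\[
Q_i-S\rho^2\geq Q_i(1-\rho^q)^{2/q}\geq Q_i(1-\rho^2).
\]
Since $Q_i<S$ we obtain $\rho=0$, and the claim is proved.

By \eqref{eq:inside} the minimizer lies in the interior of $U_i$. As $Q$ is homogeneous of degree zero and $Q(|u|)=Q(u)$, it provides a local minimum of $Q$ among all the functions which are radial in $x$. By the principle of symmetric criticality \cite{palais} and the strong maximum principle, a multiple of it solves \eqref{eq:main} in $\Omega_{\mu,V}$. The $m$ solutions found in this way are distinct, because the sets $U_i$ are disjoint.

(ii) We apply Proposition \ref{prop:add} to $V\equiv0$, obtaining $W$, $K^-$ and $K^+$, and we consider the lenses $\Omega_{\mu,tW}$, $t\in[0,1]$. Ground states exist, in the critical case because $\inf Q<S$ for $\mu$ large. They are radial in $x$ by \cite{gnn,bn91}, so they correspond to the minimizers of $G_{\mu,tW}$ on $S_\mu$. Let $d$ be the distance between $K^-\phi$ and $K^+\phi$, and let
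\[
A^\pm=\{t\in[0,1]:\ G_{\mu,tW}\text{ has a minimizer within distance $d/3$ of }K^\pm\phi\}.
\]
By Lemma \ref{lem:gamma}, if $\mu_k\to\infty$ and $t_k\to t$, then any sequence of minimizers of $G_{\mu_k,t_kW}$ has a subsequence converging to $f\phi$, where $f$ minimizes $E_{tW}$. Hence, for $\mu$ large,
\[
A^-\cup A^+=[0,1],\qquad0\in A^-,\qquad1\in A^+.
\]
Let now $\mu$ be fixed and $t_j\to t$. The functionals are defined on the same set $S_\mu$, and their coefficients converge uniformly. Thus minimizers for $t_j$ form a minimizing sequence for $t$, which is precompact in $L^q$ (in the critical case, by the argument above). This shows that $A^-$ and $A^+$ are closed. They have a common point $t$, and in $\Omega_{\mu,tW}$ there are two distinct ground states.

Finally, in case (I) the exponent $p$ covers a right neighbourhood of $1$ as $\mu$ ranges in a half line. In case (II), the function $\mu^{-1/(p-1)}u(\cdot/\sqrt\mu)$ solves \eqref{eq:main} with $\lambda=1$ in the lens $\sqrt\mu\,\Omega_{\mu,V}$. \qed

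\subsection{Ground states in high dimension}

We turn to Theorem \ref{teo:high}. From now on $\lambda=0$, $q=p+1$, $r=|x|$ and $\kappa=(n-2)/2$. Arguing by contradiction, it is enough to consider a sequence of pairs $(N,p)$ along which
\begin{equation}\label{eq:regime}
N\to\infty,\qquad\kappa^2(q-2)\to\infty,\qquad\kappa(q-2)\to2\theta,\quad0\leq\theta<1,
\end{equation}
and to show that the conclusion eventually holds. The symbol $o(1)$ refers to this sequence.

In a lens of half-thickness $\pi/(2\kappa\sqrt{V(r)})$, the norm of a ground state will concentrate near a minimum point of
\[
M(r)=r^{2\theta}\big(r^{-2}+V(r)\big).
\]
This function plays the same role as the auxiliary potential of \cite{amn}. The point is that it can have many minima although $V$ is monotone.

Let $1<r_0<R$, with $\theta R^{2-2\theta}<1$. The function $V_0(r)=r^{-2\theta}-r^{-2}$ has positive derivative on $(0,R]$, and $V_0(r_0)>0$. We choose a smooth, positive, nondecreasing function $V_*$ on $[0,R]$, constant near $0$, such that $V_*\geq V_0$, with equality on $[r_0,R]$. Next we take disjoint compact intervals $I_1,\dots,I_m\subset(r_0,R)$, and smooth functions $\psi_i\geq0$, supported in $I_i$, with $\max\psi_i=1$. For $t$ in the simplex
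\[
\Lambda=\Big\{t\in\R^m:\ t_i\geq0,\ \sum_it_i=1\Big\}
\]
we set $V_t=V_*-\eps r^{-2\theta}\sum_it_i\psi_i$. Here $\eps\in(0,1)$ is fixed so small that all the $V_t$ are positive and nondecreasing. The corresponding function $M_t$ satisfies
\begin{equation}\label{eq:M}
m_t:=\min M_t=1-\eps\max_it_i\leq1-\frac\eps m,\qquad M_t\geq1\ \text{ outside }Z_t:=\bigcup_{t_i>0}I_i.
\end{equation}
Let $R'<R$ be larger than all the points of $I_1,\dots,I_m$, and let $D$ be a convex lens with $B_{R'}\times(-1,1)\subset D\subset B_R\times(-1,1)$. We consider the lenses
\[
\Omega_t=\{(x,h_t(|x|)\zeta):\ (x,\zeta)\in D\},\qquad h_t=\frac{\pi}{2\kappa\sqrt{V_t}}.
\]
With a ground state $u$ in $\Omega_t$ we associate the probability measure $\nu=u^q\,dx\,dz/\|u\|_q^q$ and its mean radius $\bar r(u)=\int r\,d\nu$.

\begin{lemma}\label{lem:conc}
Uniformly for $t\in\Lambda$ and for $u$ ground state in $\Omega_t$, it holds
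\[
\dist(\bar r(u),Z_t)\to0.
\]
\end{lemma}
\begin{proof}
For $u$ radial in $x$ we put $y=r^\kappa u$ and $s=\log r$. Double integrals will be taken with respect to $ds\,dz$. Up to the common factor $|\mathbb S^{n-1}|$, the quantities $\int|\nabla u|^2$ and $\int|u|^q$ are equal to
\[
E=\iint y_s^2+\kappa^2y^2+r^2y_z^2\qquad\text{and}\qquad\iint r^b|y|^q,
\]
where $b=2-\kappa(q-2)\to2-2\theta$. We normalize $y$ so that $\iint r^b|y|^q=1$; then the ground states minimize $E$.

\emph{Step 1: $E\leq\kappa^2(m_t+o(1))$ for a ground state.} Let $g(s)$ be a smooth function, supported in a short interval around a minimum point of $M_t$, and let $\bar h$ be the minimum of $h_t$ on that interval. We use the test function $y=g(s)\cos(\pi z/2\bar h)$, for $|z|<\bar h$. Given $\eta>0$, if the interval is short enough then
\[
E\leq\big(\kappa^2(m_t+\eta+o(1))+C_\eta\big)\iint r^by^2.
\]
The support of $y$ has measure $O(1/\kappa)$, so that $\iint r^by^2\leq(\iint r^b|y|^q)^{2/q}$ by H\"older's inequality. The estimate follows, uniformly in $t$.

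\emph{Step 2: $\nu(\{r\notin Z_t\})\to0$.} First we observe that
\[
\iint ry^4\leq\int\sup_sy^2\,dz\int\sup_zry^2\,ds\leq4\iint|yy_s|\iint r|yy_z|\leq4E^2.
\]
Let $\alpha=(q-2)/2$ and $a=(b-\alpha)/(1-\alpha)$, so that $a\to2-2\theta>0$. For a set $A$ of radii we write $P(A)=\iint_{\{r\in A\}}r^ay^2$. By H\"older's inequality, Step 1 and the fact that $\alpha\log\kappa\to0$,
\begin{equation}\label{eq:holder}
\nu(\{r\in A\})\leq P(A)^{1-\alpha}(4E^2)^\alpha\leq(1+o(1))\,P(A)^{1-\alpha}.
\end{equation}
In particular $P((0,R))\geq1-o(1)$. On the other hand, the Poincar\'e inequality in $z$ gives
\[
E\geq\kappa^2\iint(1+r^2V_t)y^2.
\]
The function $r^{-a}(1+r^2V_t)$ is at least $1$ on $(0,1]$, and it is uniformly close to $M_t$ on $[1,R]$. By \eqref{eq:M} and Step 1 we infer that
\[
m_t+o(1)\geq\frac E{\kappa^2}\geq(m_t-o(1))\,P((0,R))+\frac\eps m\,P((0,R)\setminus Z_t).
\]
Since $m_t\geq1-\eps>0$, this forces $P((0,R)\setminus Z_t)\to0$, and we conclude by \eqref{eq:holder}.

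\emph{Step 3: the variance of $r$ tends to zero.} Let $\chi$ be a Lipschitz function with $\int\chi\,d\nu=0$. The second variation of $Q$ at $u$ in the direction $u\chi$ is nonnegative, that is
\[
\int|\nabla(u\chi)|^2\geq(q-1)\int|\nabla u|^2\int\chi^2\,d\nu.
\]
Testing the equation with $u\chi^2$, we find that the left hand side is equal to $\int u^2|\nabla\chi|^2+\int|\nabla u|^2\int\chi^2\,d\nu$. We choose $\chi=r-\bar r(u)$. By Hardy's inequality in the variable $x$,
\[
(q-2)\int|\nabla u|^2\int(r-\bar r(u))^2\,d\nu\leq\int u^2\leq R^2\int\frac{u^2}{r^2}\leq\frac{R^2}{\kappa^2}\int|\nabla u|^2.
\]
By \eqref{eq:regime}, $\int(r-\bar r(u))^2\,d\nu\to0$. Together with Step 2, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:high}]
Let $d>0$ be smaller than the mutual distances of $I_1,\dots,I_m$, and let
\[
A_i=\{t\in\Lambda:\ \text{there is a ground state $u$ in $\Omega_t$ with }\dist(\bar r(u),I_i)\leq d/3\}.
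\]
For fixed $(N,p)$ these sets are closed. Indeed, after pulling the problem back to $D$ its coefficients depend continuously on $t$, and $p$ is subcritical, so that ground states for $t_j\to t$ converge, up to a subsequence, to a ground state for $t$. By Lemma \ref{lem:conc}, if $(N,p)$ is far enough along the sequence \eqref{eq:regime}, then every $t\in\Lambda$ belongs to some $A_i$ with $t_i>0$. This is the assumption of the Knaster--Kuratowski--Mazurkiewicz lemma \cite{kkm}, which provides a point $t\in A_1\cap\dots\cap A_m$. In the lens $\Omega_t$ there are $m$ ground states with pairwise different mean radii.
\end{proof}

\begin{thebibliography}{99}

\bibitem{amn}
A.~Ambrosetti, A.~Malchiodi, and W.-M. Ni.
\newblock Singularly perturbed elliptic equations with symmetry: existence of solutions concentrating on spheres. I.
\newblock {\em Comm. Math. Phys.}, 235:427--466, 2003.

\bibitem{bcdt}
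D.~Bartolucci, P.~Cosentino, R.~Dutta, and P.-D. Thizy.
\newblock Uniqueness of positive solutions of the planar Lane--Emden equation on bounded convex domains.
\newblock arXiv:2612.01713, 2026.

\bibitem{benciCerami}
V.~Benci and G.~Cerami.
\newblock The effect of the domain topology on the number of positive solutions of nonlinear elliptic problems.
\newblock {\em Arch. Rational Mech. Anal.}, 114:79--93, 1991.

\bibitem{bn91}
H.~Berestycki and L.~Nirenberg.
\newblock On the method of moving planes and the sliding method.
\newblock {\em Bol. Soc. Brasil. Mat. (N.S.)}, 22:1--37, 1991.

\bibitem{brezisLieb}
H.~Brezis and E.~Lieb.
\newblock A relation between pointwise convergence of functions and convergence of functionals.
\newblock {\em Proc. Amer. Math. Soc.}, 88:486--490, 1983.

\bibitem{brezisNirenberg}
H.~Brezis and L.~Nirenberg.
\newblock Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents.
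\newblock {\em Comm. Pure Appl. Math.}, 36:437--477, 1983.

\bibitem{byeon}
J.~Byeon.
\newblock Nonlinear elliptic problems on singularly perturbed domains.
\newblock {\em Proc. Roy. Soc. Edinburgh Sect. A}, 131:1023--1037, 2001.

\bibitem{cerqueti}
K.~Cerqueti.
\newblock A uniqueness result for a semilinear elliptic equation involving the critical Sobolev exponent in symmetric domains.
\newblock {\em Asymptot. Anal.}, 21:99--115, 1999.

\bibitem{clpzz}
H.-G. Chen, P.~Luo, S.~Peng, F.~Zhong, and Y.~Zhou.
\newblock Uniqueness of positive solutions of the Lane--Emden equation in smooth convex planar domains.
\newblock arXiv:2611.39692, 2026.

\bibitem{dgp}
L.~Damascelli, M.~Grossi, and F.~Pacella.
\newblock Qualitative properties of positive solutions of semilinear elliptic equations in symmetric domains via the maximum principle.
\newblock {\em Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 16:631--652, 1999.

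\bibitem{dancer88}
E.~N. Dancer.
\newblock The effect of domain shape on the number of positive solutions of certain nonlinear equations.
\newblock {\em J. Differential Equations}, 74:120--156, 1988.

\bibitem{dancer90}
E.~N. Dancer.
\newblock The effect of domain shape on the number of positive solutions of certain nonlinear equations. II.
\newblock {\em J. Differential Equations}, 87:316--339, 1990.

\bibitem{ddg}
J.~D\'avila, M.~del Pino, and I.~Guerra.
\newblock Non-uniqueness of positive ground states of non-linear Schr\"odinger equations.
\newblock {\em Proc. Lond. Math. Soc. (3)}, 106:318--344, 2013.

\bibitem{fs}
L.~Friedlander and M.~Solomyak.
\newblock On the spectrum of the Dirichlet Laplacian in a narrow strip.
\newblock {\em Israel J. Math.}, 170:337--354, 2009.

\bibitem{gms}
M.~Gallo, S.~Mosconi, and M.~Squassina.
\newblock Power law convergence and concavity for the logarithmic Schr\"odinger equation.
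\newblock arXiv:2411.01614, 2024.

\bibitem{gnn}
B.~Gidas, W.-M. Ni, and L.~Nirenberg.
\newblock Symmetry and related properties via the maximum principle.
\newblock {\em Comm. Math. Phys.}, 68:209--243, 1979.

\bibitem{grossi}
M.~Grossi.
\newblock A uniqueness result for a semilinear elliptic equation in symmetric domains.
\newblock {\em Adv. Differential Equations}, 5:193--212, 2000.

\bibitem{kkm}
B.~Knaster, C.~Kuratowski, and S.~Mazurkiewicz.
\newblock Ein Beweis des Fixpunktsatzes f\"ur $n$-dimensionale Simplexe.
\newblock {\em Fund. Math.}, 14:132--137, 1929.

\bibitem{lin}
C.-S. Lin.
\newblock Uniqueness of least energy solutions to a semilinear elliptic equation in $\R^2$.
\newblock {\em Manuscripta Math.}, 84:13--19, 1994.

\bibitem{nv}
B.~Noris and G.~Verzini.
\newblock A remark on natural constraints in variational methods and an application to superlinear Schr\"odinger systems.
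\newblock {\em J. Differential Equations}, 254:1529--1547, 2013.

\bibitem{palais}
R.~S. Palais.
\newblock The principle of symmetric criticality.
\newblock {\em Comm. Math. Phys.}, 69:19--30, 1979.

\bibitem{rs}
M.~Reed and B.~Simon.
\newblock {\em Methods of modern mathematical physics. II. Fourier analysis, self-adjointness}.
\newblock Academic Press, New York, 1975.

\bibitem{wangZhang}
Z.-Q. Wang and C.~Zhang.
\newblock Convergence from power-law to logarithm-law in nonlinear scalar field equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 231:45--61, 2019.

\end{thebibliography}
\end{document}
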